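# Folded Bifurcations of Every Even Order in Coupled Logistic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract**

Numerical work has shown that two coupled logistic maps can pass directly from a stable fixed point to a stable cycle of period four. It is proved here that such a direct passage occurs for every even period, on open sets of unequal strength parameters, and that the new cycle can attract almost every initial state. For even periods from six on, the passage also occurs with one map periodic and the other in the chaotic range. For identical maps, the exact threshold of almost sure synchronization is obtained on an interval of strengths containing the onset of chaos. At this threshold the fixed point can pass directly to the Feigenbaum attractor or to chaos. An extension to lattices is given.

&nbsp;

Coupled maps [1] are the simplest setting in which to ask how the routes to chaos change with the number of degrees of freedom. A single logistic map reaches period four only by way of a stable period two. Midorikawa, Kubo and Cheon [2] coupled two logistic maps of strengths 4 and 3, and observed numerically that a stable fixed point is followed at once by a stable 4-cycle. They attributed this to a folding of the period-doubling sequence. How much of the route to chaos can be skipped in this way? For identical maps, the local bifurcations of the short cycles are known in closed form [3–5]. For unequal maps there are extensive bifurcation diagrams [6,7], and those of [7], computed for a different coupling, include lines of abrupt transition. Local analysis, however, does not tell where an orbit goes after it leaves the fixed point. To our knowledge, even the passage to period four has not been proved.

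In this letter we follow the departing orbits globally. We prove that the fixed point can be succeeded by a stable cycle of any even period, by the limit of the whole doubling sequence, or by chaotic bands. No computer calculation is used.

We consider the map of the unit square studied in [2],
$$
F(x,y)=M\begin{pmatrix}f_\mu(x)\\ f_\nu(y)\end{pmatrix},\qquad 
M=\begin{pmatrix}1-\epsilon&\epsilon\\ \epsilon&1-\epsilon\end{pmatrix},\qquad f_\mu(x)=\mu x(1-x). \tag{1}
$$
The strengths $\mu,\nu$ are held fixed and the coupling $\epsilon\in(\frac12,1)$ is lowered. We write $\mu^*=3.5699\ldots$ for the accumulation point of period doubling. A cycle is *stable* if its multipliers lie inside the unit circle. "Null" and "almost every" refer to Lebesgue measure.

We say that a *direct transition* $1\to n$ occurs at $\epsilon_1$ if the following two conditions hold.

- A fixed point $P$ is stable just above $\epsilon_1$ and loses stability at $\epsilon_1$.
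- A stable cycle of least period $n$ exists for all $\epsilon$ near $\epsilon_1$. For those with $\epsilon\le\epsilon_1$, it attracts almost every point of a fixed neighborhood of $P$.

**Theorem 1.** *Let $n$ be even.*

*(a) A direct transition $1\to n$ occurs for a nonempty open set of pairs $\mu\ne\nu$, in such a way that at and just below $\epsilon_1$ the $n$-cycle attracts almost every point of the square.*

*(b) If $n\ge6$, a direct transition $1\to n$ also occurs for a nonempty open set of pairs with $\mu^*<\mu<4$ and $3.26<\nu<3.38$.*

Part (a) is obtained by perturbing the following explicit result.

**Theorem 2.** *Let $\mu=\nu=r\in[3.44,\,3.63]$ and*
$$
\epsilon_0=\frac12+\frac12\sqrt{\frac{3}{r(r-2)}}. \tag{2}
$$
*Just above $\epsilon_0$ there are two stable fixed points off the diagonal. For every $\epsilon\in(\frac12,\epsilon_0]$, almost every orbit synchronizes, that is, $x_j-y_j\to0$. Moreover, the limit set of almost every orbit is the diagonal copy of*

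*(i) the stable cycle of $f_r$, if there is one;*

*(ii) the Feigenbaum Cantor set, if $r=\mu^*$;*

*(iii) the chaotic bands of $f_r$, if the critical orbit of $f_r$ is dense in a cycle of intervals.*

Case (iii) holds for a set of $r$ of positive measure. Indeed, parameters without a stable cycle have positive measure in every renormalization window [8,9]. For almost all of them the critical orbit is equidistributed for an absolutely continuous invariant measure, whose support is a cycle of intervals [10].

The value (2) is known as a local stability boundary [4,5]. What is new is that it is the global threshold. In terms of $k=2\epsilon-1$, Carvalho, Fernandez and Vilela Mendes [4] prove synchronization for $|k|<2/(r(r-2))$, and infer from the order of bifurcations that it persists up to $|k|=1/(r-2)$. At $r=\mu^*$ these values are $0.36$ and $0.64$, while (2) gives $0.73$.

We first recall some standard facts about the flip [11]. Put $\Delta(z)=\det(I+DF(z))$. Suppose that at $\epsilon_1$ a fixed point $P$ has multipliers $-1$ and $\lambda\in(0,1)$, and that $d\Delta(P)/d\epsilon>0$. Then $P$ is stable just above $\epsilon_1$, and a branch of 2-cycles issues from it. The flip is nondegenerate and *subcritical* exactly when $\Delta(P)$, divided by the squared diameter of the 2-cycle, has a positive limit along this branch.

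A subcritical flip persists under small changes of $(\mu,\nu)$. For nearby $\epsilon\le\epsilon_1$ there is no 2-cycle near $P$, and every nearby point off the stable curve leaves along the center manifold. Since $\det DF$ vanishes only on two lines, preimages of null sets are null. Hence the points converging to $P$ form a null set. The same is true of any fixed point with a multiplier outside the unit circle.

Two general lemmas will be needed. The first uses the Lyapunov function of Marcus and Westervelt [12].

**Lemma 1.** *If $x_j,y_j\ge\frac12$ for all large $j$, every limit point of the orbit is fixed by $F^2$.*

*Proof.* Write $f=(f_1,f_2)=(f_\mu,f_\nu)$, choose $\Psi_i$ with $\Psi_i'(t)=tf_i'(t)$, and let $z'=F(z)$, $z''=F^2(z)$. Put
$$
E(z)=\sum_i\big[\Psi_i(z_i)+\Psi_i(z_i')\big]-f(z)\cdot Mf(z').
$$
Since $M$ is symmetric,
$$
E(z')-E(z)=\sum_i\int_{z_i}^{z_i''}(t-z_i'')f_i'(t)\,dt .
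$$
When all coordinates are at least $\frac12$, this is nonnegative and vanishes only if $z''=z$. Thus $E$ converges along the orbit and is constant on its limit set, which proves the claim. ∎

The second is a form of the usual distortion argument for hyperbolic sets [13].

**Lemma 2.** *Let $\Phi$ be a polynomial map of the plane and $Z$ a compact set with $\Phi(Z)\subset Z$. Suppose that for some $\tau,\tau'>0$:*

*(A) within distance $2\tau$ of $Z$,*
$$|\partial_1\Phi_1|\ge4,\qquad |\partial_2\Phi_2|\le0.8\,|\partial_1\Phi_1|,\qquad |\partial_2\Phi_1|,\ |\partial_1\Phi_2|\le0.1;$$

*(B) every interval of length $2\tau$ contains an interval of length $\tau'$ that misses the projection of $Z$ on the first axis.*

*Then $Z$ is null.*

*Proof.* Let $z\in Z$, and let $\Gamma_0$ be the horizontal segment of half-length $\tau$ centered at $z$. Suppose $\Gamma_j$ is a graph of slope at most 1 and half-width $\tau$, centered at $\Phi^j(z)$. By (A), its image is a graph of slope at most 1, stretched horizontally by a factor of at least $3.9$. It therefore contains such a graph $\Gamma_{j+1}$.

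If $b_j$ is the maximum modulus of the second derivative of $\Gamma_j$, differentiation gives $b_{j+1}\le\frac12b_j+\text{const}$, because $|\det D\Phi|/(|\partial_1\Phi_1|-0.1)^3<\frac12$. The maps between successive graphs are thus uniformly expanding with bounded second derivatives, so their compositions have bounded distortion.

By (B), the pullbacks of the $\Gamma_j$ are horizontal intervals shrinking to $z$, a fixed fraction of each lying outside $Z$. The Lebesgue density theorem and Fubini's theorem finish the proof. ∎

We shall apply this lemma near a unimodal map $\psi$ of negative Schwarzian derivative which has either a stable cycle or only repelling cycles. Let $B$ be an open set containing the critical point and the stable cycle, if any. Let $\Lambda$ be the set of points that never enter $B$. By Singer's theorem, a stable cycle attracts the critical point and the other cycles are repelling. By Mañé's theorem, a compact invariant set with no critical point and only repelling cycles is uniformly expanding (see [9] for both). Hence
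$$
|(\psi^N)'|\ge5\quad\text{on }\Lambda \tag{3}
$$
for some $N$, and $\Lambda$ contains no interval. For any given $\tau$, condition (B) then holds once the projection of $Z$ lies close enough to $\Lambda$.

We now take $\mu=\nu=r\in[3.44,3.63]$ and begin with the periodic points. Put
$$
\alpha=\tfrac r2-1\in[0.72,\,0.815],\qquad C=\alpha^2+\alpha\in(1.23,\,1.48),\qquad \ell=C^2-C<0.709 .
$$
In the coordinates $u=r(x-\frac12)$, $v=r(y-\frac12)$, the logistic map becomes $\varphi(u)=C-u^2$, with fixed point $\alpha$. With $s=(u+v)/2$ and $d=(u-v)/2$, eq. (1) reads
$$
s'=C-s^2-d^2,\qquad d'=2ksd . \tag{4}
$$
The value (2) corresponds to $k_0=\sqrt{3/(4C)}\in(0.71,\,0.78)$.

The fixed points $P_\pm$ off the diagonal, when they exist, have $s=1/(2k)$ and $d^2=C-s-s^2$. Their Jacobian has trace $1-1/k$, and
$$
\Delta(P_\pm)=(4k^2C-3)/k .
$$
For $k<k_0$ they thus have a multiplier below $-1$. At $k_0$ their multipliers are $-1$ and $2-1/k_0\in(0,1)$, and their coordinates $u,v=(1\pm\sqrt{2-2k_0})/(2k_0)$ are positive.

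A point off the diagonal fixed by $F^2$ has $4k^2ss'=1$. Set $\sigma=2ks$ and eliminate $d$ from the two equations for $s$ and $s'$. The result is
$$
(\sigma^2-1)\big[\,4k^2C-3-(\sigma-\sigma^{-1})^2\big]=0 . \tag{5}
$$
The bifurcating 2-cycle has diameter of order $|\sigma-1|$, so the flip at $k_0$ is subcritical. The diagonal 2-cycle consists of the roots of $\xi^2-\xi+1-C$, one of which is negative. Together with (5), this shows that *for $k\le k_0$, the only orbits of period one or two in the quadrant $u,v\ge0$ are $u=v=\alpha$ and $P_\pm$.*

Next we find two trapping sets. For $\mu,\nu$ near $r$, let $r_-$ and $r_+$ be the smaller and the larger strength, and put $x_-=f_{r_-}(r_+/4)<\frac12$. After one step both coordinates are at most $r_+/4$. By concavity, $m_j=\min(x_j,y_j)$ then obeys $m_{j+1}\ge\min(f_{r_-}(m_j),x_-)$. Hence every orbit in the open square enters and remains in
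$$K=[x_-,\,r_+/4]^2 .$$
For $\mu=\nu=r$ this is the square $-\ell\le u,v\le C$.

For identical maps, let $I_j$ be the interval with endpoints $u_j,v_j$. We obtain $I_{j+1}$ by taking the interval with endpoints $\varphi(u_j),\varphi(v_j)$ and shrinking it about its midpoint by the factor $k$. In particular,
$$
I_{j+1}\subset\varphi(I_j). \tag{6}
$$
For $0\le\xi<\alpha$, the second iterate satisfies $\varphi^2([-\xi,\xi])=[-\ell,\varphi^2(\xi)]$ and
$$
\varphi^2(\xi)-\xi=-(\xi^2+\xi-C)(\xi^2-\xi+1-C)<0 . \tag{7}
$$
So the box $Q=\{|u|,|v|<0.71\}$ satisfies $F^2(\overline Q)\subset Q$, and every point with $|u|,|v|<\alpha$ eventually enters $Q$.

The next lemma shows that an orbit which leaves the quadrant is caught by this box.

**Lemma 3.** *Let $\mu=\nu=r$ and $k\le k_0$. If $z\in K$ and $\min(u,v)\le0$ at $F^2(z)$, then the orbit of $z$ enters $Q$.*

*Proof.* Let $S=s^2+d^2$ at $z$. At $F(z)$ the mean coordinate is $t=C-S$, and $e=|d'|\le kS$. If $t<0$, both coordinates of $F(z)\in K$ lie in $[-\ell,\ell]$, and we are done.

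If $t\ge0$, the smaller coordinate of $F^2(z)$ is $C-t^2-e^2-2kte$. This is at least its value $-Y(S)$ at $e=kS$, where
$$
Y(S)=t^2-C+k^2(C^2-t^2)\le\tfrac12t^2-\tfrac14C . \tag{8}
$$
The inequality uses $k^2\le3/(4C)$ and $C<\frac32$. The hypothesis therefore gives $Y(S)\ge0$. The function $Y$ decreases on $[0,C]$, and by (8) it is negative at $S=\alpha^2$, where $t=\alpha$. So $z$ lies in the disc $S\le S_0$, where $S_0<\alpha^2$ is the zero of $Y$.

If $S<\alpha^2/2$, then $|u|,|v|<\alpha$. By compactness it is thus enough to show that $F^2$ strictly decreases $S$ whenever $\alpha^2/2\le S\le S_0$. In this range $t^2\le(\alpha+\alpha^2/2)^2<C$. The new value of $S$ is
$$
S''=(C-t^2-e^2)^2+4k^2t^2e^2 .
$$
This is convex in $e^2$, so we need only check $e=0$ and $e=kS$.

At $e=0$ we have $\sqrt{S''}=C-t^2=\varphi^2(\sqrt S)<\sqrt S$ by (7). At $e=kS$, put $W=4k^2tS$. Since $Y\ge0$,
$$
S''=\tfrac12\big[Y^2+(W-Y)^2\big]\le\max\big(Y^2,\tfrac12W^2\big).
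$$
By (8), $Y^2<C^2/16<\alpha^2/2\le S$. Since $t^2S\le4C^3/27$, we also have $\frac12W^2=8k^4t^2S^2\le\frac23CS<S$. ∎

Inside the box we measure $I_j$ with a singular metric, of the kind familiar from subhyperbolic maps [14]. We choose its density to be convex, so that the coupling contracts it.

**Lemma 4.** *Let $\mu=\nu=r$ and $k\le k_0$. Then $d_j\to0$ uniformly on $\overline Q$.*

*Proof.* The map $\varphi$ exchanges $[-\ell,\alpha]$ and $[\alpha,C]$, and after two steps $I_j$ lies in them alternately. Give them the densities
$$
\rho_0(u)=\big[(u+\ell)(\alpha-u)(C-u)\big]^{-1/2},\qquad 
\rho_1(u)=2\big[(C^2-u^2)(u^2-\alpha^2)\big]^{-1/2}.
$$
Both are integrable and bounded away from zero. They are products of negative powers of positive linear functions, so they are log-convex and hence convex.

The mean of a convex function over an interval does not increase when the interval is shrunk about its midpoint. Each coupling step therefore multiplies the weighted length by at most $k$. Also $\rho_0(\varphi)|\varphi'|=\rho_1$ on $(\alpha,C)$. Thus two steps multiply the $\rho_0$-length by at most $\max\sqrt\Theta$, where
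$$
\Theta(u)=k_0^4\Big(\frac{\rho_1(\varphi(u))\,|\varphi'(u)|}{\rho_0(u)}\Big)^2
=\frac{9(u+\ell)(C-u)}{C^2(2C-u^2)(\alpha+u)(C+\alpha-u^2)} . \tag{9}
$$
It remains to show that $\Theta<1$ on $[-\ell,\alpha]$.

On $[0,\alpha]$ the numerator is at most $9C^4/4$. The denominator is log-concave, so it is smallest at an endpoint. Hence
$$
\Theta\le\max\Big\{\frac{9(1+\alpha)}{8\alpha(2+\alpha)},\ \frac{9(1+\alpha)^2}{16\alpha(2+\alpha)}\Big\}<1\qquad(\alpha\ge0.72).
$$

On $(-\ell,0]$ put $u=-\alpha w$, where $0\le w<\beta=(1+\alpha)(C-1)<1$. Then
$$
\Theta=\frac{9(\beta-w)(1+\alpha+w)}{\alpha^3(1+\alpha)^2(1-w)(2+2\alpha-\alpha w^2)(2+\alpha-\alpha w^2)} .
$$
Consider logarithmic derivatives with respect to $\alpha$ at fixed $w$. Those of the two factors in the numerator are at least $\frac1{1+\alpha}+\frac{2\alpha+1}{C-1}$ and $\frac1{2+\alpha}$. Those of the last two factors in the denominator are at most $\frac1{1+\alpha}$ and $\frac1{2+\alpha}$. Therefore
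$$
\partial_\alpha\log\Theta\ge\frac{2\alpha+1}{C-1}-\frac{3+5\alpha}{C}>0,
$$
because $(2+3\alpha)C<3+5\alpha$. As $\beta$ increases with $\alpha$, it suffices to treat $\alpha=0.815$, where $C=1.479225$.

With $\xi=-u$, the denominator of (9) minus its numerator is then at least
$$
\begin{aligned}
&2.188\,(0.815-\xi)(2.958-\xi^2)(2.294-\xi^2)-9(0.709-\xi)(1.48+\xi)\\
&\qquad\ge2.656-7.909\,\xi-0.366\,\xi^2+11.49\,\xi^3\\
&\qquad=0.04625+0.3425\,(\xi-\tfrac12)+(11.124+11.49\,\xi)(\xi-\tfrac12)^2 .
\end{aligned}
$$
Here we dropped the nonnegative term $2.188\,\xi^4(0.815-\xi)$. The last line is positive, since $0.3425^2<4\times0.04625\times11$. ∎

*Proof of Theorem 2.* The stability of $P_\pm$ just above $\epsilon_0$ was shown above. Let $k\le k_0$. By Lemma 3, an orbit in the open square either enters $Q$ or eventually stays in the quadrant. In the first case it synchronizes by Lemma 4. In the second, Lemma 1 and (5) show that it converges to $u=v=\alpha$ or to one of $P_\pm$. The points converging to $P_\pm$ form a null set, so almost every orbit synchronizes.

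By (6) and compactness, there is $\xi\in I_0$ with $\varphi^j(\xi)\in I_j$ for all $j$. A synchronizing orbit is therefore asymptotic to a true orbit of $\varphi$.

In cases (ii) and (iii), Singer's theorem shows that all cycles of $\varphi$ are repelling. So in all three cases we may take $B$, $\Lambda$, $N$ as in (3), with $\psi=\varphi$. On the diagonal, in the coordinates $(s,d)$,
$$DF^N=(\varphi^N)'(s)\,\mathrm{diag}\big(1,(-k)^N\big).$$
Let $Z$ be the set of points whose whole orbit satisfies $|d|\le\eta$ and $s\notin B$. By compactness, $Z$ lies arbitrarily close to $\Lambda\times\{0\}$ if $\eta$ is small and the parameters are close to $(r,r,\epsilon)$. Lemma 2 applies to $F^N$ and gives the following statement.

(∗) *For small $\eta$ and all nearby parameters, the points whose orbits eventually stay in $\{|d|\le\eta,\ s\notin B\}$ form a null set.*

In case (i), take $\overline B$ inside the basin of the stable cycle; then (∗) proves the claim. In the other cases, let $B$ shrink to $0$. For almost every orbit, the corresponding orbit of $\xi$ accumulates at $0$, so its limit set contains the closure of the critical orbit. It also enters every invariant cycle of intervals having $0$ in its interior. In case (iii) the bands form such a cycle, and in case (ii) the Cantor set is the intersection of such cycles. This gives the reverse inclusion. ∎

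*Proof of Theorem 1(a).* The first superstable cycles of the logistic family appear in Sharkovskii's order, with period 4 at $r\approx3.4986$ and period 6 at $r\approx3.6276$ [15]. Also $f_{3.44}$ has a stable 2-cycle. So for every even $n$ we can choose $r\in[3.44,3.63]$ such that $f_r$ has a stable $n$-cycle. Its diagonal copy is stable for $F$, since the transverse multiplier is $k^n$ times the longitudinal one.

Let $(\mu,\nu,\epsilon)$ be close to $(r,r,\epsilon_0)$, and keep the same coordinates. Take $B$ as in case (i). Take $\eta$ so small that (∗) holds and $\overline B\times[-\eta,\eta]$ lies in the basin of the continued $n$-cycle.

By Lemma 4 there is $j$ such that $|d|<\eta$ on $F^{2j}(\overline Q)\cup F^{2j+1}(\overline Q)$. This property and $F^2(\overline Q)\subset Q$ both persist. Every orbit entering $Q$ therefore eventually stays in $|d|<\eta$. By (∗), apart from a null set these orbits converge to the $n$-cycle.

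An orbit in the open square that avoids $Q$ must eventually stay in the quadrant. Otherwise there would be parameters tending to $(r,r,\epsilon_0)$, and points $z$ of the corresponding sets $K$ whose orbits avoid $Q$, with $\min(u,v)\le0$ at $F^2(z)$. A limit of these points would contradict Lemma 3.

By Lemma 1, the limit points of such an orbit are fixed by $F^2$. By compactness they lie near $P_\pm$ or near $u=v=\alpha$. The latter continues to a repelling fixed point, since its unperturbed multipliers are $-2\alpha$ and $2k_0\alpha>1$. The points $P_\pm$ continue to fixed points with subcritical flips at some values $\epsilon_\pm(\mu,\nu)$.

Put $\epsilon_1=\min(\epsilon_+,\epsilon_-)$. Just above $\epsilon_1$ there is a stable fixed point. For $\epsilon\le\epsilon_1$, the orbits avoiding $Q$ converge to one of these three fixed points and form a null set. The argument covers all $(\mu,\nu)$ near $(r,r)$. ∎

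For part (b) we need a different construction. We start at $\epsilon=1$ from a tangent bifurcation of the alternating logistic map [16], which is a fold-flip point [17] of $F$.

*Proof of Theorem 1(b).* Write $n=2m$, $\delta=1-\epsilon$ and $H=F^2$. At $\delta=0$ we have $H(x,y)=(g(x),h(y))$, where $g=f_\nu\circ f_\mu$ and $h=f_\mu\circ f_\nu$.

We first choose the limiting map. For $\frac45\le p\le\frac56$ set
$$
q=\frac p{3p-1},\qquad \mu=\frac1{(1-p)(3p-1)}\in\Big[\frac{25}7,4\Big],\qquad \nu=\frac{(3p-1)^2}{2p-1}\in\Big[\frac{49}{15},\frac{27}8\Big].
$$
Then $\frac12<q<p$, $f_\mu(p)=q$ and $f_\nu(q)=p$. The slopes $a=f_\mu'(p)$ and $b=f_\nu'(q)$ satisfy $a<-2$ and $ab=1$. Put $\gamma=\nu a^2+\mu b>0$, so that $g''(p)=-2\gamma<0$ and $h''(q)=-2b\gamma>0$.

Since $h''$ decreases for $y\ge\frac12$, there is $c_0>0$ such that
$$
0\le h'(y)\le1-c_0(q-y),\qquad h(y)>y\qquad(\tfrac12\le y<q). \tag{10}
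$$

On $[1-p,p]$ the map $g$ is unimodal with negative Schwarzian derivative. Its minimum is at $\frac12$, and both endpoints go to the fixed point $p$. Let $\xi_j=g^j(\frac12)$. Throughout the range, $\xi_1\le\frac{27}8\cdot\frac{25}{28}\cdot\frac3{28}<\frac12$. At $p=\frac45$ we have $\xi_1=\frac5{16}$, $\xi_2=0.583\ldots$ and $\xi_3=0.374\ldots$, while at $p=\frac56$ we have $\xi_1=0$.

Let $p_\infty$ be the first parameter with $\xi_1=1-p$. There $\xi_j=p>\frac12$ for all $j\ge2$. For $j\ge3$, let $p_j$ be the last parameter before $p_\infty$ with $\xi_j=\frac12$. The intermediate value theorem gives $p_3$. It then gives $p_{j+1}>p_j$, because $\xi_{j+1}=\xi_1<\frac12$ at $p_j$.

At $p_m$ we have $\xi_j>\frac12$ for $3\le j<m$. Also $\xi_2\ne\frac12$, since otherwise $\xi_3=\xi_1<\frac12$. So $g$ has a superstable cycle of least period $m$. We fix $p=p_m$, and from now on $g,h,a,b,\gamma$ keep these values. For small $\eta>0$, the interval $J=[1-p+\eta,\,p-\eta]$ contains the cycle and is mapped by $g$ into its interior.

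Next we locate the flip. For $x$ near $p$ and small $\delta$, the equation $F(x,q)=(x,q)$ is linear in $(\mu,\nu)$ and determines them. At $\delta=0$ it gives
$$
\Delta(x,q)=1-\frac{(2x-1)(2q-1)}{(1-x)(1-q)},
$$
which has a simple zero at $x=p$. So for each small $\delta>0$ there are strengths and a fixed point $P=(x_*,q)$, all within $O(\delta)$ of their limits, with $\Delta(P)=0$. For these parameters $H=(g,h)+O(\delta)$ in $C^2$. From the trace, the second multiplier of $P$ is $1+\delta(a+b)+O(\delta^2)\in(0,1)$. Thus $\det(I-DF(P))$ is positive and of order $\delta$.

Let $\mathbf v=(1,a)$. Near $(p,q)$ and for small $\delta$, the derivative of $\Delta$ along $\mathbf v$ is close to $2\gamma$, and the adjugate of $I-DF$ is close to the linear map
$$(w_1,w_2)\mapsto(w_1+bw_2)\,\mathbf v .$$
Since $\partial_\epsilon F$ is close to $(p-q)(1,-1)$, at fixed strengths we get
$$
\det(I-DF(P))\,\frac{dP}{d\epsilon}=(p-q)(1-b)\,\mathbf v+o(1).
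$$
Hence $d\Delta(P)/d\epsilon$ is positive, of order $1/\delta$.

Now let $\bar z\pm e$ be any 2-cycle near $(p,q)$. Because $F$ is quadratic,
$$
DF(\bar z)e=-e,\qquad \big(I-DF(\hat z)\big)(\bar z-P)=-M\begin{pmatrix}\mu e_1^2\\ \nu e_2^2\end{pmatrix},\qquad \hat z=\tfrac12(\bar z+P).
$$
The first equation gives $\Delta(\bar z)=0$ and $e_2=(-a+o(1))e_1$. The second then gives
$$
\det(I-DF(\hat z))\,(\bar z-P)=-e_1^2\big(\gamma\mathbf v+o(1)\big). \tag{11}
$$
The error is uniformly small when $\delta$ and the distance of the cycle from $(p,q)$ are small.

Thus $\bar z-P$ is nonzero and nearly parallel to $\mathbf v$, which forces $\Delta(P)\ne\Delta(\bar z)=0$. It follows that *at the flip there is no 2-cycle in a neighborhood of $(p,q)$ whose size is independent of $\delta$.* Along the bifurcating branch the determinant in (11) is positive, so $\Delta(P)/e_1^2$ has a positive limit. The flip is therefore subcritical.

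We now follow the center manifold at the flip. Order points coordinatewise. The map $F$ reverses this order on $x,y\ge\frac12$. On the rectangle
$$R=[1-x_*,\,x_*]\times[\tfrac12,\,q]$$
we have $F\ge P$, and hence $H\le P$. Since $g(\frac12)>1-p$ and $h(\frac12)>\frac12$, it follows that $H(R)\subset R$ for small $\delta$. Moreover, $H$ preserves order on the part of $R$ where $x\ge\frac12$.

The center manifold is tangent to a vector close to $(1,-a)$, whose entries are positive. A point $z\neq P$ of its lower branch near $P$ thus lies in $R$ and satisfies $H(z)\le z$. Its $H$-orbit decreases as long as $x\ge p-\eta$.

If this held forever, the orbit would converge to a fixed point $z_\infty\ne P$ of $H$. It would not be fixed by $F$, since $z_\infty\le P\le F(z_\infty)$. By (10), its second coordinate would be close to $q$. For small $\eta$ and $\delta$, this is a 2-cycle of the kind just excluded. Hence the orbit enters $J\times[\frac12,q]$, which is forward invariant under $H$.

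In this strip the coupling pushes $y$ away from the nearly neutral value $q$. For $x\in J$ we have $f_\mu(x)\ge f_\mu(x_*)+c_1$, with $c_1>0$ independent of $\delta$. So
$$F(x,y)\ge F(x_*,y)+(c_1\delta,0),\qquad F(x_*,y)\ge P .$$
As $f_\mu'\le-2$ on $[x_*,1]$, we obtain
$$
H_2(x,y)\le H_2(x_*,y)-c_1\delta . \tag{12}
$$
The function $H_2(x_*,\cdot)$ is nondecreasing on $[\frac12,q]$ and fixes $q$ with slope $1+O(\delta)$. For fixed $L\ge1$, it differs from the identity by $O(L^2\delta^2)$ on $[q-L\delta,q]$. By (12), for small $\delta$ every $H$-orbit in the strip enters
$$
T=J\times[\tfrac12,\,q-L\delta],
$$
and $H(T)\subset\operatorname{int}T$.

Choose small disjoint closed intervals $B_i\subset J$, $i\in\mathbb Z/m$, around the superstable cycle, and weights $\omega_i>0$, such that $g(B_i)\subset\operatorname{int}B_{i+1}$ and $\omega_{i+1}|g'|\le\omega_i/2$ on $B_i$. On the part of $T$ over $B_i$, use the norm $\max(\omega_i|dx|,|dy|)$. By (10), the two weighted row sums of $DH$ are at most
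$$
\tfrac12+c_2\delta\qquad\text{and}\qquad1-c_0L\delta+c_2\delta,
$$
with $c_2$ independent of $L$. Take $L>c_2/c_0$, and then $\delta$ small. These $m$ rectangles are contracted cyclically, so they are attracted to one stable $m$-cycle of $H$. Since $F(T)$ is disjoint from $T$, this is a cycle of $F$ of least period $2m$.

Let $Z$ be the set of points of $T$ whose first coordinate never enters $B=\bigcup\operatorname{int}B_i$ under $H$. Take $\Lambda$ and $N$ from (3) for $g$ on $J$; here Singer's theorem is applied on $[1-p,p]$, whose endpoints lie in the basin of no interior cycle. As $\delta\to0$, the projection of $Z$ lies ever closer to $\Lambda$, and $H^N\to(g^N,h^N)$ in $C^1$. Also $|(h^N)'|\le1$ on $[\frac12,q]$. By Lemma 2, $Z$ is null. So the $2m$-cycle attracts almost every point of $T$.

Finally, fix such a $\delta$. The inclusion $H(T)\subset\operatorname{int}T$, the contraction, and the hypotheses of Lemma 2 persist under small changes of $(\mu,\nu,\epsilon)$. A compact fundamental arc of the center manifold enters $\operatorname{int}T$ in bounded time, and so does a neighborhood of this arc for nearby parameters. At and below the perturbed flip, every point close to $P$ and off its stable curve passes through that neighborhood. Since preimages of null sets are null, almost every such point converges to the $n$-cycle. ∎

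In summary, the period quadrupling of [2] is one member of an infinite family. A stable fixed point of two coupled logistic maps can be followed directly by a stable cycle of any even period, and this survives small changes of the strengths. With $n=2^j$, any finite part of the doubling sequence is skipped, and in Theorem 2(ii) and (iii) all of it is. Inequality of the strengths is not necessary for the effect. Our open sets come from perturbation arguments, and we have not estimated their size. The particular pair $(4,3)$ of [2] is not covered, and the case of odd periods remains open.

We close with the lattice of alternating strengths proposed in [2]. On a finite connected bipartite graph, consider
$$
x_i'=(1-\epsilon)f_i(x_i)+\frac{\epsilon}{\deg i}\sum_{j\sim i}f_j(x_j),
$$
with $f_i=f_\mu$ on one class of sites and $f_i=f_\nu$ on the other. The states that are constant on each class form an invariant plane carrying the map (1).

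**Corollary.** *The open set in Theorem 1(a) can be chosen so that the following holds on every such graph. The fixed point is stable in the full lattice just above $\epsilon_1$, and the $n$-cycle is stable in the full lattice on both sides of $\epsilon_1$. At and just below $\epsilon_1$, the basin of the cycle is an open set containing almost every state of the invariant plane.*

*Proof.* Use the singular value decomposition of the normalized adjacency matrix. Along the plane, the linearization splits into copies of $DF$ in which the off-diagonal entries of $M$ are multiplied by a number $\kappa\in[0,1]$, together with diagonal entries of the copy with $\kappa=0$.

At the fixed point both slopes are negative. Each block is then minus a nonnegative matrix, so its spectral radius is largest at $\kappa=1$.

Along the cycle at $\mu=\nu=r$, the multipliers are $(1-\epsilon\pm\kappa\epsilon)^n$ times the multiplier of the cycle of $f_r$. They lie inside the unit circle uniformly in $\kappa$, and this persists by compactness. The last assertion follows from Theorem 1(a). ∎

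Whether almost every state of the full lattice near the fixed point reaches this cycle is a further question, since a large lattice may also support patterns with phase defects.
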